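\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bp}{\boldsymbol\pi}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\sK}{\mathsf K}
\newcommand{\sG}{\mathsf G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand{\Re}{\operatorname{Re}}

\title[Magnetic edge and Landau level]{The spectrum of an attractive magnetic edge\\ up to the Landau level}
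\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The semiclassical magnetic Laplacian is studied in the plane, for a field equal to $1$ inside a smooth closed curve and to $a\in[-1,0)$ outside. Its spectrum in $[0,Eh]$, with $E<|a|$ fixed, was described by Fournais, Helffer, Kachmar and Raymond. We remove the restriction on $E$ and treat uniformly the infinitely many eigenvalues below the Landau level $|a|h$. Their distribution is governed by a Hele-Shaw flow issued from the edge. For $a>-1$, we obtain a Weyl law whose remainder is $O(1)$, except near the singular times of this flow, where it is $O(|\ln h|)$. For $a=-1$, an interior and an exterior flow compete.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}
Let $\Omega_1\subset\R^2$ be a bounded simply connected domain whose boundary $\Gamma$, the magnetic edge, is a $C^\infty$ curve. We denote its length by $2L$ and its curvature by $k$ (positive for a disc), and we put $\Omega_2=\R^2\setminus\overline{\Omega}_1$. This article is concerned with the self-adjoint operator
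\[
\mathcal P_h^a=(-ih\nabla+\mathbf A)^2\ \text{ in }L^2(\R^2),\qquad
\operatorname{curl}\mathbf A=\one_{\Omega_1}+a\one_{\Omega_2},\qquad -1\le a<0,
\]
for small $h>0$. Its essential spectrum starts at the Landau level $|a|h$. We write $\lambda_n(\mathcal P_h^a)$ for the eigenvalues below this level, and $N(\mathcal P^a_h,\lambda)$ for the number of those less than $\lambda$. We look for asymptotics that are uniform in $n\ge1$ and in $\lambda<|a|h$.

\subsection{Heuristics, earlier results, and motivation}

\subsubsection{Analogy with a growing droplet}
A state with energy very close to $|a|h$ is essentially a state of the lowest Landau level of $\Omega_2$, which feels the edge only through its tail. Each such state occupies an area $2\pi h/|a|$. The first $n$ eigenfunctions should therefore fill a layer around $\Gamma$, of macroscopic size when $n\asymp h^{-1}$. The shape of this layer is not determined by the local geometry of $\Gamma$. We will see that it is that of a viscous fluid injected through $\Gamma$. The same growth law is familiar for quantum Hall droplets \cite{ABWZ} and planar orthogonal polynomials \cite{HW}.

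\subsubsection{Some known results}
Fournais, Helffer, Kachmar and Raymond \cite{FHKR} proved that, for fixed $E<|a|$, the eigenvalues in $[0,Eh]$ are given modulo $o(h^2)$ by a pseudodifferential operator on $\Gamma$. They deduced a Weyl law with remainder $o(h^{-1/2})$ and recovered the low-lying asymptotics of \cite{AHK}. For the Neumann and Robin Laplacians, see \cite{Fr} and the very precise results of \cite{FLRV}; there too the energy stays away from the Landau levels. In a bounded domain with Neumann condition, the leading term of the counting function exactly at the first Landau level is found in \cite{FFGKS}.

For fixed $h$, the accumulation of eigenvalues at a Landau level has been studied for electric, magnetic and obstacle perturbations \cite{RW,FP,RT,PR}, without uniformity in $h$. In the semiclassical setting, Hitrik, Sj\"ostrand and Vogel \cite{HSV} count, to leading order, the exponentially small singular values of $\bar\partial$ on a compact surface by means of a double obstacle problem. The idea of choosing exponential weights through an obstacle problem is common to their work and to this one.

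\subsubsection{Motivation}
The behavior of the spectrum near $|a|h$ is raised as an open question at the end of the introduction of \cite{FHKR}. The window $[0,Eh]$ contains only $O(h^{-1/2})$ eigenvalues. Our aim is a single formula that covers this window, the limit $n\to\infty$ at fixed $h$, and all the regimes in between.

\subsection{The band function and the Hele-Shaw layers}
Let $\mu_a(\sigma)$ be the lowest eigenvalue of $-\partial_t^2+(\sigma-b_a(t)t)^2$ in $L^2(\R)$, where $b_a=\one_{\R_+}+a\one_{\R_-}$. By \cite{AK,HPRS}, $\mu_a$ is analytic, tends to $+\infty$ at $-\infty$ and to $|a|$ at $+\infty$, and has a single critical point $\sigma(a)>0$, which is a non-degenerate minimum with value $\beta_a\in(0,|a|)$. For $E\in[\beta_a,|a|)$ we write
\[
\{\mu_a\le E\}=[\sigma_-(E),\sigma_+(E)].
\]
As $E\to|a|$, $\sigma_-(E)$ has a finite limit and $\sigma_+(E)\to+\infty$.

For $d>0$ and $j=1,2$, let $w_{j,d}$ be the compactly supported solution of the obstacle problem
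\begin{equation}\label{eq:obst}
w\ge0,\qquad \Delta w=\one_{\{w>0\}}\ \text{ in }\Omega_j,\qquad w=d^2/2\ \text{ on }\Gamma .
\end{equation}
The layers $U_{j,d}=\{w_{j,d}>0\}\subset\Omega_j$ form the Hele-Shaw flow issued from $\Gamma$. For a straight edge, $U_{j,d}$ would be a strip of width $d$. We set
\[
p_{j,d}=|\nabla w_{j,d}|\ \text{ on }\Gamma,\qquad \mathcal A(d)=|U_{2,d}|=\int_\Gamma p_{2,d}\dd s .
\]
Let $\Sigma$ be the set of \emph{singular times}: $d\in\Sigma$ if $\{w_{2,d}=0\}$ has density zero at some point of its boundary. We will check that $\Sigma$ is a compact subset of $(0,\infty)$, and that it is empty if $\Omega_1$ is star-shaped with respect to every point of some disc, in particular if $\Omega_1$ is convex. In all cases $\Sigma$ is at most countable \cite{FZ}, but we shall not need this.

\subsection{Main results}
For $E\in[\beta_a,|a|)$, define
\[
d_h(E)=\frac{\sqrt h\,\sigma_+(E)}{|a|},\qquad
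\mathcal N_h(E)=\frac{|a|}{2\pi h}\,\mathcal A\big(d_h(E)\big)-\frac{L\sigma_-(E)}{\pi\sqrt h}.
\]

\begin{theorem}[Weyl law up to the Landau level]\label{thm:weyl}
Let $-1<a<0$, $E_0\in(\beta_a,|a|)$ and $\delta>0$. There exist $C,h_0>0$ such that, for all $h\in(0,h_0)$ and all $E\in[E_0,|a|)$,
\[
\big|N(\mathcal P_h^a,Eh)-\mathcal N_h(E)\big|\le
\begin{cases}
C&\text{if }\dist(d_h(E),\Sigma)\ge\delta,\\
C|\ln h|&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The remainder is thus bounded for every $E\in[E_0,|a|)$ when $\Sigma=\emptyset$. For an arbitrary edge, it is bounded as long as $|a|-E\ge e^{-c/h}$ or $|a|-E\le e^{-C/h}$. A bounded remainder is optimal, since $\mathcal N_h$ is continuous.

The function $\mathcal N_h$ increases to $+\infty$. Let $E_n=E_n(h)$ be the smallest $E\ge\beta_a$ such that $\mathcal N_h(E)\ge n$.

\begin{theorem}[All the eigenvalues]\label{thm:ev}
Let $-1<a<0$ and $\delta>0$. There exist $C,h_0>0$ such that, for all $h\in(0,h_0)$ and all $n\ge1$,
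\[
\left|\ln\frac{|a|h-\lambda_n(\mathcal P_h^a)}{|a|h-E_nh}\right|\le
\begin{cases}
C\ln(1+\sqrt h+hn)&\text{if }\dist(d_h(E_n),\Sigma)\ge\delta,\\
C|\ln h|&\text{otherwise.}
\end{cases}
\]
\end{theorem}

In particular $|a|h-\lambda_n\sim(|a|-E_n)h$ whenever $n=o(h^{-1})$. If $n\asymp h^{-1}$ and $d_h(E_n)$ stays away from $\Sigma$, then, by \eqref{eq:quant} below,
\[
|a|h-\lambda_n(\mathcal P^a_h)\asymp h^{3/2}\exp\big(-|a|\,d_h(E_n)^2/h\big).
\]

When $a$ approaches $-1$, the Landau level of $\Omega_1$ comes into play.

\begin{theorem}[Uniformity in $a$ and the case $a=-1$]\label{thm:two}
Let $-1<a_0<0$ and $\eta\in(0,\frac12)$. There exist $C,h_0>0$ such that the following holds for all $h\in(0,h_0)$, $a\in[-1,a_0]$ and $E\in(0,|a|)$. With
\[
\ell=\ln\frac{|a|}{|a|-E},\qquad d_1=\sqrt{h\ln\frac1{1-E}},\qquad d_2=\sqrt{\frac{h\ell}{|a|}},
\]
we have
\[
\Big|N(\mathcal P_h^a,Eh)-\frac1{2\pi h}\int_\Gamma\max\big(p_{1,d_1},|a|\,p_{2,d_2}\big)\dd s\Big|\le C\big(h^{-1/2}+\ell^{\eta}\big).
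\]
If $a=-1$, the right-hand side can be replaced by $C\ell^\eta\big(1+(h\ell)^{-1/2}\big)$.
\end{theorem}

\begin{remark}
~
\begin{enumerate}[\rm i)]
\item Suppose that $h\ell$ is small. For $-1<a<0$ and $E\ge E_0$, Lemma~\ref{lem:p} gives
\[
N(\mathcal P^a_h,Eh)=\frac{L(\sigma_+-\sigma_-)}{\pi\sqrt h}+\frac{\sigma_+^2}{3|a|}+O\big(1+\sqrt h\,\sigma_+^3\big),
\]
and $\sigma_+^2\sim|a|\ell$ as $E\to|a|$. So the Weyl law of \cite{FHKR} persists as long as $h\ell\to0$, and it fails when $h\ell$ is a small constant. For $a=-1$ we find instead
\[
N(\mathcal P^{-1}_h,Eh)=\frac{L\sqrt\ell}{\pi\sqrt h}+\frac{\ell}{6\pi}\int_\Gamma|k|\dd s+O\big(\sqrt h\,\ell^{3/2}+\ell^\eta(h\ell)^{-1/2}\big).
\]
The total curvature $2\pi$ is replaced by the total absolute curvature.
\item In a fixed window $[0,Eh]$, Theorem~\ref{thm:ev} has the accuracy $O(h^{3/2})$, and the operator of \cite{FHKR} remains the finer description there.
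\item We do not know whether the factor $|\ln h|$ is needed near $\Sigma$, and we do not claim that the remainders in Theorem~\ref{thm:two} are optimal.
\end{enumerate}
\end{remark}

\subsection{Organization}
Sections~\ref{sec:flat} and~\ref{sec:obst} collect what we need on the flat edge and on \eqref{eq:obst}. In Section~\ref{sec:red}, we reduce the problem to a quadratic form on $\Gamma$ and isolate the contribution of the zero modes, that is, of the lowest Landau level. Section~\ref{sec:zero} contains the key estimates on their traces. Theorems~\ref{thm:weyl} and~\ref{thm:ev} are proved in Section~\ref{sec:one}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}.

Throughout, $h$ is small, constants do not depend on $h$ or $E$, and
\[
\hbar=\sqrt{h/|a|},\qquad \epsilon=1-E/|a|,\qquad \varsigma_\pm=\sigma_\pm(E)/\sqrt{|a|},
\]
so that $d_h(E)=\hbar\varsigma_+$. For a quadratic form $q$, $n_-(q)$ is the maximal dimension of a subspace on which $q$ is negative definite.

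\section{The flat edge model}\label{sec:flat}

\subsection{The half-line}
For $z>0$ let
\[
\sK(\sigma,z)=\min_{u(0)=1}\int_0^\infty\big(|u'+(t-\sigma)u|^2+z|u|^2\big)\dd t .
\]
Put $I_\alpha(\sigma)=\int_0^\infty y^{\alpha-1}e^{2\sigma y-y^2}\dd y$. The minimizer $\phi_{\sigma,z}$ is a multiple of $e^{-(t-\sigma)^2/2}I_{z/2}(\sigma-t)$, and $\sK=I_{z/2}'/I_{z/2}$. Laplace's method gives
\begin{equation}\label{eq:Kas}
\sK=2\sigma-\frac{2-z}{2\sigma}+O(\sigma^{-3})\quad(\sigma\to+\infty),\qquad
\sK=\frac z{2|\sigma|}+O(|\sigma|^{-3})\quad(\sigma\to-\infty).
\end{equation}
These expansions are locally uniform in $z>0$ and can be differentiated in $\sigma$ and $z$. In particular $\|\phi_{\sigma,z}\|^2=\partial_z\sK\asymp\langle\sigma\rangle^{-1}$. Define
\begin{align*}
\tau(\sigma)&=\sK(\sigma,2)-2\sigma=e^{-\sigma^2}\Big(\int_{-\sigma}^\infty e^{-y^2}\dd y\Big)^{-1},\\
\sG(\sigma,z)&=\ip{\phi_{\sigma,2+z}}{\phi_{\sigma,2}}=\frac{\sK(\sigma,2+z)-\sK(\sigma,2)}z .
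\end{align*}
The relations $I_\alpha'=2I_{\alpha+1}$ and $\alpha I_\alpha=2I_{\alpha+2}-2\sigma I_{\alpha+1}$ yield
\begin{equation}\label{eq:Kinv}
\sK^{-1}=z^{-1}\tau+\sG .
\end{equation}
The function $\tau$ is Lipschitz, and $\tau\asymp\langle\sigma\rangle$ on every half-line $(-\infty,\sigma_*]$. Uniformly in $z\in(0,1]$, we have $\sG\asymp\langle\sigma\rangle^{-1}$, $\partial_\sigma\sG=O(\langle\sigma\rangle^{-2})$, and $2\sigma\sG\to1$ as $\sigma\to+\infty$.

\subsection{The band function near its threshold}
We use units in which the exterior field has strength one. The band function becomes $\mu(\sigma)=\mu_a(\sqrt{|a|}\,\sigma)/|a|$ and the energy is $1-\epsilon$. Let
\[
\mathsf m(\sigma)=2\sigma-|a|^{-1/2}\sK(|a|^{1/2}\sigma,1-E),\qquad \mathsf L(\sigma)=\sK(\sigma,\epsilon)-\mathsf m(\sigma).
\]

\begin{lemma}\label{lem:L}
The function $\mathsf L$ has the sign of $\mu-1+\epsilon$, and $|\mathsf L|\ge|\mu-1+\epsilon|/\sqrt\mu$. Moreover $\mathsf L(\sigma)\ge-2\sigma$.
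\end{lemma}

\begin{proof}
Let $q_\sigma$ be the form of the rescaled operator on $\R$. Expanding the squares, we see that $\mathsf L(\sigma)$ is the minimum of $q_\sigma(u)-(1-\epsilon)\|u\|^2$ under the constraint $u(0)=1$. Recall that $|u(0)|^2\le\|u\|\|u'\|$. If $\mu\le1-\epsilon$, we test with the ground state. If $\mu\ge1-\epsilon$, we use $\|u\|^2\le q_\sigma(u)/\mu$ and $1\le q_\sigma(u)/\sqrt\mu$. The last assertion follows from $\sK\ge0$.
\end{proof}

Now fix $a\in(-1,0)$. Then $1-E$ stays away from $0$, and $\mathsf m=\frac{1+E}{2|a|\sigma}+O(\sigma^{-3})$ at $+\infty$. We can thus fix $\sigma_*>\sigma(a)/\sqrt{|a|}$ so large that, on $[\sigma_*,\infty)$ and uniformly in $\epsilon$, we have $\mathsf m\asymp\sigma^{-1}$ and the function $\psi=\mathsf m^{-1}-\sG(\cdot,\epsilon)$ satisfies
\begin{equation}\label{eq:psi}
\psi\asymp\sigma,\qquad \partial_\sigma\psi\asymp1,\qquad |\partial_\epsilon\psi|\le C\psi,\qquad -\partial_\sigma\ln(\tau/\psi)\asymp\sigma .
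\end{equation}
For small $\epsilon$, the equation $\mathsf L(\varsigma_+)=0$ and \eqref{eq:Kinv} give
\begin{equation}\label{eq:quant}
\epsilon=\frac{\tau(\varsigma_+)}{\psi(\varsigma_+)}\asymp\frac{e^{-\varsigma_+^2}}{\varsigma_+},\qquad
\frac{\mathrm d\varsigma_+^2}{\mathrm d\ell}\asymp1\quad(\ell=-\ln\epsilon).
\end{equation}

\section{The obstacle problem}\label{sec:obst}

We drop the index $j$ when possible. Let $t$ be the distance to $\Gamma$, and let $\gamma_d=\partial U_d\setminus\Gamma$ be the free boundary. We use the following classical facts, see \cite{Ca,KN,PSU}.
\begin{itemize}
\item The solution $w_d$ is $C^{1,1}$, takes its values in $[0,d^2/2]$, and is continuous and non-decreasing in $d$.
\item (Comparison.) If $v\ge0$, $\Delta v\le1$ and $v\ge w_d$ on $\Gamma$, then $v\ge w_d$. If $v$ has compact support, $\Delta v\ge1$ on $\{v>0\}$ and $v\le w_d$ on $\Gamma$, then $v\le w_d$.
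\item (Non-degeneracy.) If $x\in\overline U_d$ and $B(x,r)\subset\Omega_j$, then $\sup_{B(x,r)}w_d\ge r^2/4$.
\item (Regularity.) There is $\varepsilon_0>0$ with the following property. If a solution $w$ in $B(0,1)$ satisfies $|w-\frac12(x_2)_+^2|\le\varepsilon_0$, then $\{w>0\}\cap B(0,\frac12)$ is the region above a graph, and the derivatives of this graph, and of $w$ in this region, obey universal bounds. At a free boundary point where $\{w=0\}$ has positive upper density, this flatness holds with an arbitrarily small constant after a rotation and a dilation.
\end{itemize}

\subsection{Thin and large layers}
Near $\Gamma$, put $t=dx$ and $w=d^2V(s,x)$. The equation $\Delta w=1$ becomes $\partial_x^2V+(-1)^jdk\,\partial_xV+O(d^2)=1$. Its formal solution with zero Cauchy data on a curve $x=\varrho(s)$ is a power series in $d$,
\[
V=\tfrac12(\varrho-x)^2\Big(1+(-1)^j\tfrac{dk}3(\varrho-x)+\cdots\Big),
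\]
whose coefficients are polynomial in $x$. The condition $V(s,0)=\frac12$ determines $\varrho=1-(-1)^jdk/6+\cdots$ recursively. We truncate both series at a large order $N$, and extend $V$ by $0$ for $x>\varrho$. This gives $\hat w_d\in C^{1,1}$ with $\Delta\hat w_d=(1+O(d^N))\one_{\{\hat w_d>0\}}$, and $\hat w_d=d^2/2+O(d^{N+2})$ on $\Gamma$. Comparison with $((1+Cd^N)\hat w_d-C'd^{N+2})_+$, with $(1-Cd^N)\hat w_d+C'd^{N+2}$ and with $\frac12\hat w_{2d}$ shows that, for small $d$,
\begin{equation}\label{eq:thin}
|w_d-\hat w_d|\le C_Nd^{N+2},\qquad \{t<d/2\}\subset U_d\subset\{t<3d\}.
\end{equation}

For large $d$ and $j=2$, assume $0\in\Omega_1$ and consider the radial solutions
\[
W_R(x)=\Big(\frac{R^2}2\ln\frac R{|x|}-\frac{R^2-|x|^2}4\Big)\one_{|x|<R}.
\]
Choose $R_\pm$ so that $\max_\Gamma W_{R_-}=\min_\Gamma W_{R_+}=d^2/2$. Then
\begin{equation}\label{eq:large}
W_{R_-}\le w_{2,d}\le W_{R_+},\qquad R_\pm^2\ln R_\pm\sim d^2,\qquad R_+/R_-\to1\quad(d\to\infty).
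\end{equation}

\begin{lemma}\label{lem:p}
\begin{enumerate}[\rm (i)]
\item As $d\to0$, $p_{j,d}=d+(-1)^jkd^2/3+O(d^3)$ in $C^\infty(\Gamma)$.
\item For $d\ge d_0>0$, we have $\|p_{j,d}\|_{C^l}\le C_l\min p_{j,d}$, $p_{1,d}\asymp1$ and $cd\le p_{2,d}\le Cd^2$.
\item For $0<d<d'$,
\[
0\le|U_{j,d'}|-|U_{j,d}|\le C\frac{d'^2-d^2}{\ln(1+d)},\qquad
\mathcal A(d')-\mathcal A(d)\ge c\,\frac{d'^2-d^2}{\ln(1+d')}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) follows from \eqref{eq:thin} and elliptic estimates at scale $d$, since $N$ is arbitrary.

(ii) The set $U_d$ contains a fixed collar of $\Gamma$. There, $d^2/2-w_d$ is the sum of the torsion function of the collar and of a non-negative harmonic function $H$ vanishing on $\Gamma$. Fix $x_0$ in the collar. The Harnack, Hopf and Schauder estimates give $\min p_d\asymp\|p_d\|_{C^l}\asymp1+H(x_0)$, and $H\le d^2/2$. For $j=1$, $d^2/2-w_d$ is at most the torsion function of $\Omega_1$. For $j=2$, $\int_\Gamma p_d=|U_d|\ge cd$ by \eqref{eq:large}.

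(iii) The function $v=2(w_{d'}-w_d)/(d'^2-d^2)$ equals $1$ on $\Gamma$. It is non-negative, subharmonic, harmonic in $U_d$, and zero outside $U_{d'}$. Its flux through $\Gamma$ is thus at most the capacity of $\Gamma$ relative to any collar contained in $U_d$, and at least its capacity relative to any collar containing $U_{d'}$. We use \eqref{eq:thin} for small parameters, fixed collars for intermediate ones, and \eqref{eq:large} for large ones. For $j=1$ and $d$ large, $U_d=\Omega_1$.
\end{proof}

\subsection{Regular times}
Let $\omega_d$ be the harmonic function in $U_d$ equal to $d$ on $\Gamma$ and to $0$ on $\gamma_d$.

\begin{lemma}\label{lem:reg}
The set $\Sigma$ is compact in $(0,\infty)$, and it is empty if $\Omega_1$ is star-shaped with respect to every point of a disc. Assume that $d$ is small enough, or that $j=2$ and $\dist(d,\Sigma)\ge\delta$. Then $\gamma_d$ is smooth and has a tubular neighborhood of width independent of $d$. Moreover, with $M_0=(1+d)^C$,
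\begin{equation}\label{eq:reg}
M_0^{-1}\le\frac{\omega_d}{\sqrt{2w_d}}\le M_0\ \text{ and }\ |\nabla\omega_d|\le M_0\ \text{ in }U_d,\qquad |\nabla\omega_d|\ge M_0^{-1}\ \text{ on }\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $d$ be small. By \eqref{eq:thin}, the regularity theorem applies at scale $d$. Hence $\gamma_d$ is a graph $t=d\varrho_d(s)$, and at this scale all the derivatives of the graph and of $w_d$ are bounded. By \eqref{eq:thin} and non-degeneracy, $\varrho_d-\varrho=O(d^{N/2})$. Taking $N$ large and interpolating, we get $\varrho_d=1+O(d)$ in $C^3(\Gamma)$ and $\partial_t^2w_d=1+O(d)$ in $U_d$. Thus $\sqrt{2w_d}=(1+O(d))(d\varrho_d-t)$. The function $\omega_d-(d-t/\varrho_d)$ vanishes on $\partial U_d$ and has a bounded Laplacian. It is therefore $O(d^2)$, with gradient $O(d)$. This gives \eqref{eq:reg} with $M_0=1+O(d)$.

Let $d$ be large and $R=R_+$. By \eqref{eq:large}, $R^{-2}w_d(R\,\cdot)\to W_1$ locally uniformly away from $0$. By the regularity theorem, $\gamma_d/R$ converges smoothly to the unit circle. Comparing $\omega_d$ with radial harmonic functions and using the Hopf lemma, we find $|\nabla\omega_d|\asymp d/\ln R$ on $\Gamma$ and $|\nabla\omega_d|\asymp d/(R\ln R)$ on $\gamma_d$. Both $\omega_d$ and $\sqrt{w_d}$ are then comparable to $\dist(\cdot,\gamma_d)$ up to powers of $d$, and \eqref{eq:reg} follows.

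If $d\notin\Sigma$, we cover $\gamma_d$ by finitely many balls in which $w_d$ is flat. By continuity and non-degeneracy, the same balls serve for all nearby parameters. Hence $\Sigma$ is closed. By the Hopf lemma, \eqref{eq:reg} holds with a constant $M_0$ on compact subsets of $(0,\infty)\setminus\Sigma$.

Finally, if $\Omega_1$ is star-shaped with respect to $x_0$, comparison gives $w_d(x_0+\vartheta(x-x_0))\le w_d(x)$ for $\vartheta>1$. When $x_0$ ranges over a disc, we see that $\{w_d=0\}$ contains an open cone with vertex at any of its points.
\end{proof}

\section{Spectral reduction to the edge}\label{sec:red}

\subsection{A quadratic form on the edge}
After a dilation by $\hbar^{-1}$, the operator $\mathcal P^a_h/(|a|h)$ becomes $\bp^2$, where $\bp=-i\nabla+\mathbf A$ has field $-1$ outside $\Gamma_\hbar=\hbar^{-1}\Gamma$ and $1/|a|$ inside. We choose $\mathbf A$ continuous, and smooth up to $\Gamma_\hbar$ on each side. Let $\mathbf t$ be the counterclockwise unit tangent and
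\[
\xi=-i\partial_s+\mathbf A\cdot\mathbf t\ \text{ in }L^2(\Gamma_\hbar),\qquad \|g\|_m=\|\langle\xi\rangle^mg\| .
\]
The spectrum of $\xi$ is an arithmetic progression of step $\pi\hbar/L$.

We treat the two sides separately. Let $\Omega$ be the dilated exterior domain. After a reflection, it carries the field $B=1$ and lies to the left of $\mathbf t$. Everything that we prove for $\Omega$ also holds for the interior domain, with $\hbar$ replaced by $\sqrt h$; a dilation of ratio $\sqrt{|a|}$ then restores the common units.

Let $\mathbf n$ be the normal pointing into $\Omega$, $H^1_{\mathbf A}$ the magnetic Sobolev space of $\Omega$, and $T$ the trace on $\Gamma_\hbar$. Put
\[
D=-\pi_1+i\pi_2,\qquad D^\dagger=-\pi_1-i\pi_2,\qquad \nu=\mathbf t_1-i\mathbf t_2 .
\]
Then $D^\dagger D=\bp^2-B$ and $DD^\dagger=\bp^2+B$. For any bounded field $B$, integration by parts gives
\begin{gather}
\|Du\|^2-\|\bp u\|^2=\|\bp u\|^2-\|D^\dagger u\|^2=\ip{\xi Tu}{Tu}-\int_\Omega B|u|^2,\label{eq:boch}\\
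\ip u{D^\dagger v}-\ip{Du}v=\ip{\nu Tu}{Tv}.\label{eq:green}
\end{gather}
The identity \eqref{eq:boch} is also the starting point of \cite{FFGKS}. For $z>0$ and $g\in H^{1/2}$, let
\[
K[z](g)=\min\{\|Du\|^2+z\|u\|^2:\ u\in H^1_{\mathbf A},\ Tu=g\},
\]
and let $\mathcal E_zg$ be the minimizer. Up to the term $\xi$, this is a magnetic Dirichlet-to-Neumann form, as in \cite{HKN}.

Let $K_2=K[\epsilon]$ for the exterior domain, and let $K_1$ be the form $K[1-E]$ of the interior domain, in the common units. By \eqref{eq:boch}, the form of $\bp^2-(1-\epsilon)$ on $\R^2$ is positive on functions vanishing on $\Gamma_\hbar$, and its minimum over functions with trace $g$ is
\[
\Lambda(g)=K_1(g)+K_2(g)-2\ip{\xi g}g .
\]
Therefore
\begin{equation}\label{eq:N}
N(\mathcal P_h^a,Eh)=n_-(\Lambda).
\end{equation}

\begin{lemma}\label{lem:par}
Let $z,z'$ lie in a compact subset of $(0,\infty)$ and put $\mathsf F(\sigma)=\ip{\phi_{\sigma,z}}{\phi_{\sigma,z'}}$. Up to errors $O(\hbar)\|g\|_{-1/2}^2$, we have $K[z](g)=\ip{\sK(\xi,z)g}g$ and $\ip{\mathcal E_zg}{\mathcal E_{z'}g}=\ip{\mathsf F(\xi)g}g$.
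\end{lemma}

\begin{proof}
Let $q(u)=\|\bp u\|^2-(1-z)\|u\|^2$. Let $q_0$ be the same form on $\Gamma_\hbar\times\R_+$, with $\bp$ replaced by $\bp_0=(\xi-t,-i\partial_t)$. Both are uniformly coercive on functions with zero trace. The flat minimizer $u_0=\phi_{\xi,z}(t)g$ satisfies $\|u_0\|\le C\|g\|_{-1/2}$, and $q_0(t^nu_0)=n^2\|t^{n-1}u_0\|^2$ for $n\ge1$. By induction,
\begin{equation}\label{eq:mom}
\|t^{n-1}u_0\|+\|t^n\bp_0u_0\|\le C_n\|g\|_{-1/2}\qquad(n\ge1).
\end{equation}

Define $\varkappa$ by $\mathbf t'=\varkappa\mathbf n$, so that $\varkappa=O(\hbar)$ and $\varkappa'=O(\hbar^2)$. For $0<t<c/\hbar$, we give the coordinates $(s,t)$ to the point at distance $t-\varkappa t^2/2$ from $\Gamma_\hbar$ on the normal at $s$. The metric is $(1-\varkappa t)^2(\mathrm ds^2+\mathrm dt^2)+O(\hbar^2t^2)$. In a suitable gauge, the components of $\bp$ are $(\xi-t+O(\hbar t^2),-i\partial_t)$. As the Dirichlet integral is conformally invariant, the integrands of $q(u,v)$ and $q_0(u,v)$ differ by at most
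\[
C\hbar^2t^2|\bp_0u||\bp_0v|+C\hbar t^2\big(|u||\bp_0v|+|\bp_0u||v|\big)+C\hbar\langle t\rangle^3|u||v| .
\]
Let $\hat u=\chi(\hbar t)u_0$, where $\chi$ is a cutoff equal to $1$ near $0$. From \eqref{eq:mom} and the equation of $u_0$ we get
\[
q(\hat u)=q_0(u_0)+O(\hbar)\|g\|^2_{-1/2},\qquad
|q(\hat u,v)|\le C\hbar\|g\|_{-1/2}\|v\|_{H^1_{\mathbf A}}\quad\text{if }Tv=0 .
\]
Taking $v=\hat u-\mathcal E_zg$ gives $\|\hat u-\mathcal E_zg\|_{H^1_{\mathbf A}}\le C\hbar\|g\|_{-1/2}$. Both assertions follow, since $K[z](g)-\ip{\xi g}g=q(\hat u)-q(\hat u-\mathcal E_zg)$.
\end{proof}

For $z\le1$ we have $K[z]\le K[1]$. Hence, by \eqref{eq:Kas}, there is a constant $\sigma_0$ such that, uniformly in $E$ and in $a\in[-1,a_0]$,
\begin{equation}\label{eq:Kup}
0\le K_j\le C\langle\xi\rangle,\qquad K_j\le2\xi-(4\xi)^{-1}\ \text{ on }\Ran\one(\xi>\sigma_0).
\end{equation}

\subsection{The contribution of the zero modes}
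Lemma~\ref{lem:par} is not uniform as $z\to0$, because of the space of zero modes
\[
\cZ=\{u\in H^1_{\mathbf A}:Du=0\}.
\]
For $f\in H^{3/2}$, put $T^*f=D^\dagger\mathcal E_2(\nu f)$. Since $DD^\dagger=D^\dagger D+2$, this function belongs to $\cZ$. By \eqref{eq:green}, $\ip u{T^*f}=\ip{Tu}f$ for all $u\in\cZ$. The next result is the curved version of \eqref{eq:Kinv}.

\begin{proposition}\label{prop:split}
We have $\|(TT^*-\tau(\xi))f\|_{1/2}\le C\hbar\|f\|_{1/2}$. For $z\in(0,1]$, there is a positive isomorphism $G_z:H^{-1/2}\to H^{1/2}$, lying between $(1\pm C\hbar)\sG(\xi,z)$ with $C$ independent of $z$, such that
\begin{equation}\label{eq:split}
K[z](g)=\inf_{u\in\cZ}\Big(z\|u\|^2+\ip{G_z^{-1}(g-Tu)}{g-Tu}\Big).
\end{equation}
For smooth $g$, the infimum is attained at a point depending linearly on $g$.
\end{proposition}

\begin{proof}
The Fourier coefficients of $\nu$ decay rapidly and do not depend on $\hbar$. By the Schur test, if $|F'|\le C\langle\sigma\rangle^m$, then $\bar\nu F(\xi)\nu-F(\xi)$ is $O(\hbar)$ from $H^{m+1/2}$ to $H^{1/2}$. By \eqref{eq:boch}, $TT^*=\bar\nu(K[2]-2\xi)\nu$. The first assertion now follows from Lemma~\ref{lem:par}.

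Define $\ip{G_zf}{f'}=\ip{\mathcal E_{2+z}\nu f}{\mathcal E_2\nu f'}$. This form is Hermitian, because $zG_z=\bar\nu(K[2+z]-K[2])\nu$. Its bounds follow in the same way from Lemma~\ref{lem:par}.

By continuity, it suffices to prove \eqref{eq:split} for smooth $g$. Let $v=-D\mathcal E_zg$ and $f=\bar\nu Tv$. Then $D^\dagger v=z\mathcal E_zg$ and $v=\mathcal E_{2+z}\nu f$. By \eqref{eq:green}, $K[z](g)=\ip gf$ and, for smooth $f'$,
\[
\ip g{f'}=\ip{\mathcal E_zg}{T^*f'}+\ip v{\mathcal E_2\nu f'}=z^{-1}\ip f{TT^*f'}+\ip{G_zf}{f'} .
\]
Thus $g=Tu+G_zf$ with $u=z^{-1}T^*f$. This is the Euler equation of the convex problem \eqref{eq:split}, and the value at $u$ is $\ip gf$.
\end{proof}

Given a constant $\sigma_*\ge0$, we write
\[
\Pi_-=\one(\xi\le\sigma_*),\qquad \Pi_+=1-\Pi_-,\qquad \cZ_+=\{u\in\cZ:\Pi_-Tu=0\}.
\]
For $g_-\in\Pi_-H^{1/2}$, let $\mathcal Jg_-=T^*\tau(\xi)^{-1}g_-$. By Proposition~\ref{prop:split},
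\begin{equation}\label{eq:J}
\|T\mathcal Jg_--g_-\|_{1/2}\le C\hbar\|g_-\|_{-1/2}.
\end{equation}
Hence $\Pi_-T\mathcal J$ is invertible on $\Pi_-H^{1/2}$, and every $u\in\cZ$ has a unique decomposition
\begin{equation}\label{eq:dec}
u=\mathcal Jg_-+u_+,\qquad u_+\in\cZ_+ .
\end{equation}
Its two terms are orthogonal in $L^2(\Omega)$.

\section{Traces of the zero modes}\label{sec:zero}

In this section $\sigma\ge1$ is a free parameter and $d=\hbar\sigma$. We rescale the obstacle problem by setting $w=\hbar^{-2}w_d(\hbar\,\cdot)$, $p=\hbar^{-1}p_d(\hbar\,\cdot)$, $\omega=\hbar^{-1}\omega_d(\hbar\,\cdot)$ and $U=\hbar^{-1}U_d$. On $\Gamma_\hbar$ we have $w=\sigma^2/2$ and $\partial_{\mathbf n}w=-p$. The symbol $M$ stands for either of the following quantities, with $C$ large enough:
\begin{equation}\label{eq:M}
M=C/\hbar\ \text{ for any }d,\qquad M=(1+d)^C\ \text{ when Lemma~\ref{lem:reg} applies to }d.
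\end{equation}

\subsection{Two weighted inequalities}

\begin{proposition}\label{prop:w}
\begin{enumerate}[\rm (i)]
\item If $u\in\cZ$ and $g=Tu$ satisfies $\ip{(\xi-p)g}g\ge\hbar\|g\|^2$, then $\|g\|^2\le M\tau(\sigma)\|u\|^2$.
\item If $v\in H^1_{\mathbf A}$ and $f=Tv$ satisfies $\ip{(p-\xi)f}f\ge\hbar\|f\|^2$, then $\tau(\sigma)\|f\|^2\le M\|D^\dagger v\|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: arbitrary $d$.} The operators $e^wDe^{-w}$ and $e^{-w}D^\dagger e^w$ are the operators $D$ and $D^\dagger$ associated with $\bp_w=\bp+(\partial_2w,-\partial_1w)$. The field of $\bp_w$ is $1-\Delta w=\one_{\{w=0\}}$, and its boundary operator is $\xi-p$. We apply \eqref{eq:boch} to $e^{w-\sigma^2/2}u$ and to $e^{-w}v$, and obtain
\begin{gather}
\|\bp_w(e^{w-\sigma^2/2}u)\|^2+\ip{(\xi-p)g}g\le e^{-\sigma^2}\|u\|^2,\label{eq:rough}\\
e^{-\sigma^2}\ip{(p-\xi)f}f\le\|e^{-w}D^\dagger v\|^2\le\|D^\dagger v\|^2.\notag
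\end{gather}
As $\tau(\sigma)\asymp e^{-\sigma^2}$, this proves both assertions with $M=C/\hbar$.

\emph{Step 2: a subharmonic coordinate.} From now on Lemma~\ref{lem:reg} applies, and we may assume $M_0\ge1+\hbar$. Let $r$ be the distance to $U$ and $R=\hbar^{-1/4}$. For $0<r<2R$, the function $r$ is smooth and $\Delta r=O(\hbar)$. Define
\[
y=-\omega/M_0\ \text{ in }U,\qquad y=r+C_1\hbar r^2\ \text{ in }\Omega\setminus U .
\]
If $C_1$ is large, then on $\{0<y\le R\}$ we have $0\le\Delta y\le C\hbar$ and $1\le|\nabla y|^2\le1+C\hbar y$. In $U$ we have $|\nabla y|\le1$ and $y^2\le2w\le M_0^4y^2$. The slope of $y$ jumps upwards across the free boundary, so $y$ is subharmonic in $\{y<R\}$. On $\Gamma_\hbar$, $y=y_0:=-\sigma/M_0$ and $\partial_{\mathbf n}y\ge M_0^{-2}$.

\emph{Step 3: proof of (i).} Let $W=w$ in $U$ and $W=y^2/2$ elsewhere. On $\{y<R\}$, $W$ is $C^{1,1}$ and $\Delta W\ge1$. Since $Du=0$ implies $\Delta\ln|u|\ge-1$, the function $e^{2W}|u|^2$ is subharmonic there. Its normal derivative on $\Gamma_\hbar$ is $2e^{\sigma^2}\Re(\bar g(\xi-p)g)$.

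Let $F\in C^1(\R)$ vanish on $[R,\infty)$ and satisfy $F''(y)=e^{-M_0^6y^2}$ for $y<R$. As $F'\le0$,
\[
e^{2W}\Delta F(y)\le e^{2W}F''(y)|\nabla y|^2\le(1+C\hbar y_+)e^{-\hbar y^2}\le1+C'\hbar .
\]
Green's formula for the functions $F(y)\ge0$ and $e^{2W}|u|^2$ therefore gives
\[
(1+C'\hbar)\|u\|^2\ge e^{\sigma^2}\Big(M_0^{-2}|F'(y_0)|\,\|g\|^2+2F(y_0)\ip{(\xi-p)g}g\Big).
\]
(For $u$ only in $H^1_{\mathbf A}$, apply it outside a thin collar and let the collar shrink.) The last term is non-negative, and $|F'(y_0)|\ge M_0^{-3}(1-\hbar)\int_{-\sigma}^\infty e^{-x^2}\dd x$. This proves (i).

\emph{Step 4: proof of (ii).} We use a twisted form of \eqref{eq:boch}. The weights are chosen as in the sharp $L^2$ extension theorems of B\l ocki and Guan--Zhou \cite{Bl,GZ}.

Let $\Phi(y)=y^2-C_2\hbar y_+^3$ for $y\le R$, continued as an affine function for $y\ge R$, so that $\Phi$ is $C^1$ and convex. Now let $W=w$ in $U$ and $W=\Phi(y)/2$ elsewhere. If $C_2$ is large, then $\Delta W\le1$ and $2W\ge\Phi(y)$ on $\{y<R\}$. Put $F(y)=\int_y^\infty(x-y)e^{-\Phi(x)}\dd x$. Tail integrals preserve log-concavity, so $\rho_0:=FF''/F'^2\le1$. With $F$ and $\rho_0$ evaluated at $y$, define
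\[
\rho=e^{-2W}\frac F{F'^2},\qquad X=\nabla\ln\frac F{|F'|}=\frac{F'}F(1-\rho_0)\nabla y,\qquad \Theta=\frac{F'^2}{F^2}(1-\rho_0)|\nabla y|^2,
\]
and $V=\nabla\ln\rho-2X=-\nabla(2W+\ln F)$. For $y\ge R$ we have $\rho=1$ and $X=V=\Theta=0$, and $V$ is continuous across $\{y=R\}$. Since $\rho\le\rho_0$ and $y$ is subharmonic in $\{y<R\}$, we have in all of $\Omega$
\begin{equation}\label{eq:tw}
0<\rho\le1,\qquad |X|^2\le(1-\rho)\Theta,\qquad 2+\operatorname{div}V\ge\Theta .
\end{equation}

Let $J=\big(\Re(\bar v\pi_2v),-\Re(\bar v\pi_1v)\big)$ and $J_\pm=J\pm\frac12\nabla|v|^2$. Direct computations give $\int_{\Gamma_\hbar}J\cdot\mathbf n=-\ip{\xi f}f$ and
\[
|v||Dv|=|J_+|,\qquad |v||D^\dagger v|=|J_-|,\qquad |D^\dagger v|^2-|Dv|^2=2|v|^2-2\operatorname{div}J .
\]
With $Y=X-\nabla\ln\rho$, it follows that
\begin{align*}
\rho|D^\dagger v|^2&\ge2\rho|v|^2-2\rho\operatorname{div}J+2\rho Y\cdot J_+-\rho|Y|^2|v|^2,\\
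(1-\rho)|D^\dagger v|^2&\ge-2\rho X\cdot J_--\rho^2\Theta|v|^2 .
\end{align*}
We add these inequalities and integrate, for $v$ smooth with bounded support (the general case follows by density). The interior terms containing $J$ cancel. Let $\rho_\Gamma$ be the constant value of $\rho$ on $\Gamma_\hbar$. Using $V\cdot\nabla\ln\rho-|Y|^2=-|X|^2$, and then \eqref{eq:tw}, we get
\begin{align*}
\|D^\dagger v\|^2&\ge\int_\Omega\Big(-V\cdot\nabla(\rho|v|^2)+(2-|X|^2-\rho\Theta)\rho|v|^2\Big)-2\rho_\Gamma\ip{\xi f}f\\
&\ge\rho_\Gamma\ip{(V\cdot\mathbf n-2\xi)f}f
=\frac{e^{-\sigma^2}}{|F'(y_0)|}\int_{\Gamma_\hbar}|f|^2\partial_{\mathbf n}y+2\rho_\Gamma\ip{(p-\xi)f}f .
\end{align*}
Since $|F'(y_0)|\le(1+C\hbar)\int_{-\sigma}^\infty e^{-x^2}\dd x$, this proves (ii).
\end{proof}

\subsection{Spectral projections on the edge}
For a smooth real function $q$ on $\Gamma_\hbar$, we write $\one(\xi<q)$ for the negative spectral projection of $\xi-q$. This operator is conjugate to $\xi-\bar q$ by $\exp(i\int(q-\bar q))$, where $\bar q$ is the mean of $q$. The explicit kernel of the Hardy projection then shows that
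\begin{equation}\label{eq:diag}
\one(\xi<q)-\one(\xi<q')\ \text{ has a smooth kernel, with diagonal }\ \frac{q-q'}{2\pi}+O(\hbar).
\end{equation}

Put $\theta=\frac12\min(1,d)\min p$, $p_\flat=\min p-\theta$ and $p_\sharp=\max p+\theta$. By Lemma~\ref{lem:p},
\begin{equation}\label{eq:theta}
\begin{gathered}
|\partial_s^lp|\le C_l\hbar^l\theta\quad(l\ge1),\qquad c\min(\sigma,\hbar^{-1})^2\le\theta/\hbar\le C\sigma^2,\\
c\min(\sigma,\hbar^{-1})\le p_\flat\le p_\sharp\le C\sigma^2 .
\end{gathered}
\end{equation}
For the exterior domain we also have
\begin{equation}\label{eq:pext}
(1+d)^{-C}\sigma\le p_\flat\le p_\sharp\le(1+d)^C\sigma .
\end{equation}
From now on $\sigma$ is large, so that in particular $p_\flat>\sigma_*$. We set
\[
\mathfrak n(\sigma)=\frac1{2\pi}\int_{\Gamma_\hbar}(p-\sigma_*)\dd s=\frac{|U_d|}{2\pi\hbar^2}-\frac{L\sigma_*}{\pi\hbar}.
\]

\begin{lemma}\label{lem:proj}
Fix $c_1\in\R$, and let $A=\xi-p-c_1\hbar$ and $P=\one(A<0)$. There is an orthogonal projection $\tilde P$ such that
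\[
\one(\xi\le p_\flat)\le\tilde P\le\one(\xi\le p_\sharp),\qquad \rank(\tilde P\Pi_+)=\mathfrak n(\sigma)+O(1),
\]
and the $n$-th singular value of $(1+|A|/\hbar)(\tilde P-P)$ is $O((n\theta/\hbar)^{-\infty})$. In particular, as forms, $A\le\hbar$ on $\Ran\tilde P$ and $A\ge-\hbar$ on $\ker\tilde P$.
\end{lemma}

\begin{proof}
Let $\Pi_\flat=\one(\xi\le p_\flat)$, $\Pi_\sharp=\one(\xi>p_\sharp)$ and $\Pi'=1-\Pi_\flat-\Pi_\sharp$. Consider normalized eigenfunctions of $\xi-p_\flat$ and of $A$, with eigenvalues $\alpha\le0\le\beta$. Their scalar product is the mean of an oscillating exponential whose phase has derivative
\[
p+c_1\hbar-p_\flat+\beta-\alpha\ge\theta/2+|\alpha|+|\beta| .
\]
By \eqref{eq:theta} and integrations by parts, it is $O\big(((\theta+|\alpha|+|\beta|)/\hbar)^{-\infty}\big)$. The same holds for $\xi-p_\sharp$ when $\beta<0<\alpha$. Hence $(1-P)\Pi_\flat$, $P\Pi_\sharp$ and their adjoints have singular values $O((n\theta/\hbar)^{-\infty})$. This remains true after multiplication on the left by $A/\hbar$, since $A$ differs from $\xi-p_\flat$ and from $\xi-p_\sharp$ by $O(\theta)$.

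With $X=\Pi'P\Pi'$, we have
\begin{align*}
P-\Pi_\flat-X&=P\Pi_\sharp-(1-P)\Pi_\flat+\big(\Pi_\sharp P-\Pi_\flat(1-P)\big)\Pi',\\
X-X^2&=\Pi'\big((1-P)\Pi_\flat(1-P)+P\Pi_\sharp P\big)\Pi' .
\end{align*}
Take $\tilde P=\Pi_\flat+\one(X>\frac12)$. The bound on the singular values follows from $|\one(X>\frac12)-X|\le2(X-X^2)$ and $\|A\Pi'\|\le C\theta$. The rank is then given by \eqref{eq:diag}. Finally, if $\tilde Pg=0$, then $\ip{Ag}g\ge\ip{A(P-\tilde P)g}g\ge-\hbar\|g\|^2$, and we argue in the same way on $\Ran\tilde P$.
\end{proof}

\begin{proposition}\label{prop:count}
\begin{enumerate}[\rm (i)]
\item There is a subspace of $\cZ_+$ of codimension at most $\mathfrak n(\sigma)+C$ on which $\one(\xi\le p_\flat)Tu=0$ and $\|Tu\|^2\le M\tau(\sigma)\|u\|^2$.
\item There is a subspace of $\cZ_+$ of dimension at least $\mathfrak n(\sigma)-C$ on which $\tau(\sigma)\|u\|^2\le M\|\one(\xi\le p_\sharp)Tu\|^2$.
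\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $c_1=2$, impose $\tilde PTu=0$, and apply Proposition~\ref{prop:w}(i).

For (ii), note that $\bar\nu\xi\nu=\xi+O(\hbar)$. If $-c_1$ is large enough, Proposition~\ref{prop:w}(ii) gives $\tau(\sigma)\|f'\|^2\le M\|T^*f'\|^2$ for all $f'\in\Ran\tilde P\cap H^{3/2}$. Given $f\in\Ran(\tilde P\Pi_+)$, let $u$ be the component of $T^*f$ in $\cZ_+$, see \eqref{eq:dec}. Then $u=T^*(f-f_-)$ with $f_-\in\Ran\Pi_-\subset\Ran\tilde P$. Therefore $\tau(\sigma)\|f\|^2\le M\|u\|^2$, and $f\mapsto u$ is injective. We conclude with
\[
\|u\|^2=\ip{Tu}f\le\|\one(\xi\le p_\sharp)Tu\|\,\|f\|.\qedhere
\]
\end{proof}

\section{Spectral applications: the case $-1<a<0$}\label{sec:one}

We fix $a\in(-1,0)$ and take $\sigma_*$ as in \eqref{eq:psi}. Lemma~\ref{lem:par} applies to the interior domain for all $E$, so that
\begin{equation}\label{eq:int}
2\ip{\xi g}g-K_1(g)=\ip{\mathsf m(\xi)g}g+O(\hbar)\|g\|^2_{-1/2}.
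\end{equation}

\subsection{Away from the Landau level}
Let $\epsilon_*>0$ be a small constant and assume $\epsilon\ge\epsilon_*$. Lemma~\ref{lem:par} also applies to the exterior domain, and $\Lambda=\mathsf L(\xi)+O(\hbar)$. By \eqref{eq:N} and Lemma~\ref{lem:L}, $N(\mathcal P^a_h,Eh)$ lies between the ranks of $\one(\mu(\xi)<1-\epsilon\mp C\hbar)$. In this range $\mathcal N_h(E)=\frac L{\pi\hbar}(\varsigma_+-\varsigma_-)+O(1)$, by Lemma~\ref{lem:p}(i). Setting $\mathcal N_h=0$ below $\beta_a$, we obtain
\begin{equation}\label{eq:fixed}
\mathcal N_h(E-C\hbar)-C\le N(\mathcal P^a_h,Eh)\le\mathcal N_h(E+C\hbar)+C,\qquad \lambda_1\ge(\beta_a-C\hbar)h .
\end{equation}
This proves Theorem~\ref{thm:weyl} for $\epsilon\ge\epsilon_*$, because $\sigma_\pm$ are smooth on $(\beta_a,|a|)$.

\subsection{The effective operator near the Landau level}
For $\epsilon\le\epsilon_*$, the effective operator is the Toeplitz operator on $\cZ_+$ with quadratic form $\ip{\psi(\xi)^{-1}Tu}{Tu}$. We denote its counting function by
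\[
\mathfrak N(\epsilon')=n_-\big(\cZ_+\ni u\mapsto\epsilon'\|u\|^2-\ip{\psi(\xi)^{-1}Tu}{Tu}\big).
\]

\begin{proposition}\label{prop:eff}
For $\epsilon\le\epsilon_*$,
\[
\mathfrak N\big((1+C\hbar)\epsilon\big)-C\le N(\mathcal P^a_h,Eh)-\frac{L(\sigma_*-\varsigma_-)}{\pi\hbar}\le\mathfrak N\big((1-C\hbar)\epsilon\big)+C .
\]
\end{proposition}

\begin{proof}
For a function $F$, we abbreviate $\ip{F(\xi)g}g$ to $F[g]$. By \eqref{eq:N} and \eqref{eq:split}, $N(\mathcal P^a_h,Eh)$ is the index $n_-$ of the form
\[
(u,e)\mapsto\epsilon\|u\|^2+\ip{G_\epsilon^{-1}e}e-(2\xi-K_1)(Tu+e)
\]
on $\cZ\times H^{1/2}$. Write $u=\mathcal Jg_-+u_+$, $g_+=Tu_+$ and $e_\pm=\Pi_\pm e$. By \eqref{eq:J},
\[
\|u\|^2=\tau^{-1}[g_-]+\|u_+\|^2+O(\hbar)\|g_-\|^2,\qquad \|Tu-g_--g_+\|_{1/2}\le C\hbar\|g_-\| .
\]
Recall that $\mathsf m=O(\langle\sigma\rangle)$ on $\R$ and $\mathsf m=O(\sigma^{-1})$ on $[\sigma_*,\infty)$. Using \eqref{eq:int} and the bounds on $G_\epsilon$, we find that our form lies between the two forms $q^\pm_{\rm low}(g_-,e_-)+q^\pm_{\rm high}(u_+,e_+)$, where
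\begin{align*}
q^\pm_{\rm low}&=\epsilon\tau^{-1}[g_-]+\sG^{-1}[e_-]-\mathsf m[g_-+e_-]\pm C\hbar\big(\|g_-\|_{1/2}^2+\|g_-+e_-\|_{1/2}^2\big),\\
q^\pm_{\rm high}&=\epsilon\|u_+\|^2+\sG^{-1}[e_+]-\mathsf m[g_++e_+]\pm C\hbar\big(\|g_+\|_{-1/2}^2+\|e_+\|_{1/2}^2\big).
\end{align*}
These two forms act on independent variables, so their indices add up.

For fixed $g_-+e_-$, the form $q^\pm_{\rm low}$ is coercive in $g_-$. We minimize in this variable. By \eqref{eq:Kinv}, what remains is a function of $\xi$ on $\Ran\Pi_-$, with symbol $\mathsf L(\sigma)+O(\hbar\langle\sigma\rangle)$. We may assume $\mu(\sigma_*)<1-2\epsilon_*$. Since $\mu'(\varsigma_-)$ stays away from $0$, Lemma~\ref{lem:L} gives $n_-(q^\pm_{\rm low})=\frac L{\pi\hbar}(\sigma_*-\varsigma_-)+O(1)$.

The form $q^\pm_{\rm high}$ is coercive in $e_+$, because $\sG^{-1}-\mathsf m=\mathsf m\psi/\sG\asymp\sigma$. Its minimum in this variable is $\epsilon\|u_+\|^2-F_\pm[g_+]$, where
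\[
F_\pm=(1+O(\hbar))\Big(\mathsf m+\frac{\mathsf m^2}{\sG^{-1}-\mathsf m}\Big)=\frac{1+O(\hbar)}\psi .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weyl}}
Let $\epsilon\le\epsilon_*$, with $\epsilon_*$ so small that Section~\ref{sec:zero} applies for $\sigma\ge\varsigma_+/2$. As $\psi$ is increasing, Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:sand}
\mathfrak N(\epsilon')\le\mathfrak n(\sigma)+C\ \text{ if }\epsilon'\ge\frac{M\tau(\sigma)}{\psi(p_\flat)},\qquad
\mathfrak N(\epsilon')\ge\mathfrak n(\sigma)-C\ \text{ if }\epsilon'<\frac{\tau(\sigma)}{M\psi(p_\sharp)}.
\end{equation}
Let $d_+=d_h(E)=\hbar\varsigma_+$. Put $M_+=1+d_+$ if $\dist(d_+,\Sigma)\ge\delta$, and $M_+=1/\hbar$ otherwise. We may assume $\delta<\inf\Sigma$, so that in the second case $d_+$ stays in a compact subset of $(0,\infty)$.

We use \eqref{eq:sand} with $\sigma^2=\varsigma_+^2\pm C_3\ln M_+$. For a fixed $C_3$, we have $\sigma/\varsigma_+\to1$ and $\hbar\sigma-d_+\to0$ uniformly as $h\to0$. In the first case, Lemma~\ref{lem:reg} thus applies to $\hbar\sigma$, with $\delta/2$ in place of $\delta$. By \eqref{eq:M}, \eqref{eq:pext} and \eqref{eq:psi}, the quantities $M$, $1\pm C\hbar$, $\psi(p_\flat)/\psi(\sigma)$ and $\psi(p_\sharp)/\psi(\sigma)$ all lie in $[M_+^{-C},M_+^C]$, with $C$ independent of $C_3$.

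By \eqref{eq:psi} and \eqref{eq:quant}, $\tau(\sigma)/\psi(\sigma)$ is at most $\epsilon M_+^{-cC_3}$ for the upper sign, and at least $\epsilon M_+^{cC_3}$ for the lower sign. If $C_3$ is large, the corresponding condition in \eqref{eq:sand} holds for $\epsilon'=(1\mp C\hbar)\epsilon$. Finally, Lemma~\ref{lem:p}(iii) gives
\[
|\mathfrak n(\sigma)-\mathfrak n(\varsigma_+)|\le C\frac{\ln M_+}{\ln(1+d_+)} .
\]
Since $\mathfrak n(\varsigma_+)+\frac L{\pi\hbar}(\sigma_*-\varsigma_-)=\mathcal N_h(E)$, the theorem follows from Proposition~\ref{prop:eff}.\qed

\subsection{Proof of Theorem~\ref{thm:ev}}
We view $\mathcal N_h$ and $d_h$ as functions of $\ell=-\ln\epsilon$. By \eqref{eq:quant} and the properties of $\mu_a$, the derivative of $\varsigma_+^2$ with respect to $\ell$ is bounded below by a positive constant, and it is bounded above for $E\ge E_0$. As $\sigma_-$ decreases, Lemma~\ref{lem:p}(iii) gives
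\begin{equation}\label{eq:slope}
\mathcal N_h(\ell')-\mathcal N_h(\ell)\ge\frac{c\,(\ell'-\ell)}{\ln(1+d_h(\ell'))}\qquad(\ell<\ell').
\end{equation}
Fix $\beta_a<E_0<E_0'<|a|$. If $E_n\le E_0'$, then \eqref{eq:fixed} and \eqref{eq:slope} give $\lambda_n/h=E_n+O(\hbar)$, as required.

If $E_n>E_0'$, then $\mathcal N_h(E_n)=n$. Let $\ell_n$ and $M_+$ be the quantities attached to $E_n$. We apply Theorem~\ref{thm:weyl}, with $\delta/2$, at $\ell=\ell_n\pm C_4\ln M_+$. By \eqref{eq:slope}, if $C_4$ is large, the counting function is larger than $n$ at the upper point and smaller than $n$ at the lower point. Hence the logarithm in the statement is at most $C_4\ln M_+$ in absolute value. It remains to note that $d_h(E_n)\le C(\sqrt h+hn)$, because $\mathcal A(d)\ge cd$.\qed

\section{Two competing layers}\label{sec:two}

We now prove Theorem~\ref{thm:two}. All constants are uniform in $a\in[-1,a_0]$. We regard the parameters $z_1=1-E$ and $z_2=\epsilon$ of the forms $K_1$ and $K_2$ as independent, subject to $z_2\le z_1$. We write $z_j=e^{-\sigma_j^2}$, $\sigma=\sigma_2$ and $d=\hbar\sigma$, so that $\ell=\sigma^2$, $d_1=\sqrt h\,\sigma_1$ and $d_2=d$. In the common units, the functions $p$ of the two sides are
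\[
p_1=(|a|\hbar)^{-1}p_{1,d_1}(\hbar\,\cdot),\qquad p_2=\hbar^{-1}p_{2,d_2}(\hbar\,\cdot),
\]
and the main term of the theorem is $\mathcal M=\frac1{2\pi}\int_{\Gamma_\hbar}\max(p_1,p_2)\dd s$.

By Lemma~\ref{lem:p}, there is $c_0\in(0,1)$ such that $p_1\le p_2$ whenever $\sigma_1\le c_0\sigma$. Until Section~\ref{sec:end}, we assume that $\sigma$ is large and that $c_0\sigma\le\sigma_1\le\sigma$. We shall prove
\begin{equation}\label{eq:goal}
n_-(\Lambda)=\mathcal M+O(\cR),\qquad \cR=\sigma^{2\eta}(1+d^{-1}).
\end{equation}

\subsection{Negligible operators}
An operator is called \emph{negligible} if it is the sum of an operator of rank $O(\cR)$ and of an operator of norm $O(\sigma^{-\infty})$. We write $X\equiv Y$ if $X-Y$ is negligible, and $X\preceq Y$ if $X\le Y$ up to a negligible operator. Negligible operators remain so after multiplication by operators of norm $\sigma^{O(1)}$. By the min-max principle, $X^*X\preceq0$ implies $X\equiv0$.

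Let $A_j=\xi-p_j$, and let $P_j,\tilde P_j$ be given by Lemma~\ref{lem:proj} with $c_1=\sigma_*=0$. Then $\langle\xi\rangle^{1/2}(\tilde P_j-P_j)\equiv0$, and $\tilde P_j-P_j$ is $O(1)$ in trace norm. The operators $\xi$ and $A_j$ have $O(1+d^{-1})$ eigenvalues in $[-\sigma^{-1},\sigma^{-1}]$. Let $\Pi_0=\one(0<\xi\le\sigma^3)$. Its rank is $O(\sigma^4/d)$. Hence a negligible operator of norm $O(1)$ and of rank $O(\rank\Pi_0)$ has trace $O(\cR)$.

\begin{lemma}\label{lem:micro}
Equip the space $\cZ$ of the side $j$ with the norm $\|u\|_*^2=z_j\|u\|^2+\|Tu\|^2_{1/2}$. Then $\langle\xi\rangle^{1/2}(1-P_j)T:\cZ\to L^2(\Gamma_\hbar)$ is negligible.
\end{lemma}

\begin{proof}
We drop $j$. Let $g=Tu$ and $v=e^{w-\sigma^2/2}u$. By \eqref{eq:rough}, $\|\bp_wv\|\le C\sigma\|u\|_*$. The field of $\bp_w$ vanishes in the collar $\{t<t_0\}\subset U$, where $t$ is the distance to $\Gamma_\hbar$ and $t_0=c\min(\sigma,\hbar^{-1})$. After a multivalued change of gauge, $\bp_w=-i\nabla$ there and $v$ is antiholomorphic. The normalized eigenfunctions of $A$ become $e_\beta=|\Gamma_\hbar|^{-1/2}e^{i\beta s}$, and they have the same monodromy as $v$.

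Let $\zeta$ be an almost antiholomorphic extension of $s$, given by a Taylor polynomial in $t$, so that $\partial\zeta=O((\hbar t)^N)$ and $\operatorname{Im}\zeta\le-t/2$ in the collar (we decrease $c$ if necessary). Let $\chi$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $\beta>0$, Stokes' formula for $\chi(t/t_0)ve^{-i\beta\zeta}\mathrm d\zeta$ gives
\[
|\Gamma_\hbar|^{1/2}|\ip g{e_\beta}|\le C\int_{t<t_0}(t/t_0)^Ne^{-\beta t/2}\big(t_0^{-1}|v|+|\nabla v|\big).
\]
In the collar, $\|v\|\le C(t_0^{1/2}\|g\|+t_0\|\nabla v\|)$. Therefore $|\ip g{e_\beta}|\le C_N\sigma^2(\beta t_0)^{-N}\|u\|_*$ for every $N$.

The eigenvalues $\beta\in[0,\sigma^\eta/t_0]$ contribute an operator of rank $O(\cR)$. The larger ones contribute an operator whose squared Hilbert--Schmidt norm is $O(\sigma^{-\infty})(1+d^{-1})$. Such an operator is negligible.
\end{proof}

Let $p_\flat$ now denote the smaller of the numbers $p_\flat$ attached to the two sides.

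\begin{lemma}\label{lem:comm}
There are commuting orthogonal projections $Q_1,Q_2$ such that
\[
Q_j\equiv P_j,\qquad [Q_j,\xi]\equiv0,\qquad \one(\xi\le p_\flat)\le Q_j\le\one(\xi\le\sigma^3).
\]
We have $\rank(Q_j\Pi_0)=\frac1{2\pi}\int p_j+O(\cR)$, and $Q=Q_1+Q_2-Q_1Q_2$ satisfies $\rank(Q\Pi_0)=\mathcal M+O(\cR)$.
\end{lemma}

\begin{proof}
By \eqref{eq:theta}, truncating the Fourier series of $p_j$ at degree $\sigma^\eta$ changes $p_j$ by $\hbar\,O(\sigma^{-\infty})$ and preserves its mean. It thus changes $P_j$ by $O(\sigma^{-\infty})$. In this proof we may therefore assume that the $p_j$ are trigonometric polynomials of that degree. Let $q=p_1-p_2=A_2-A_1$. Since $P_j$ is conjugate to a Hardy projection by a multiplication operator, the commutators
\[
[P_j,q],\qquad [P_j,\xi]=[P_j,p_j],\qquad [P_1,A_2]=[P_1,q]
\]
have rank $O(\sigma^\eta)$.

We use a rational approximation of the step function, in the manner of Newman \cite{Ne}. With $m=\lceil\ln^2\sigma\rceil$, let
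\[
\Upsilon(x)=\prod_{|i|\le m}(x+2^i)^{2m},\qquad \varphi(x)=\frac{\Upsilon(-x)}{\Upsilon(x)+\Upsilon(-x)} .
\]
Then $0\le\varphi\le1$, and $|\varphi-\one_{\R_-}|\le3^{-2m}$ for $2^{-m}\le|x|\le2^m$. Moreover $\varphi$ is a product of $O(m^2)$ M\"obius functions with non-real poles, and such functions do not increase the rank of a commutator. Hence $[P_1,\varphi(A_2)]\equiv0$ and $[P_j,\varphi(q)]\equiv0$.

As $\|A_2\Pi_0\|\le C\sigma^3$, we have $(\varphi(A_2)-P_2)\Pi_0\equiv0$. Also $P_1-P_2\equiv\Pi_0(\tilde P_1-\tilde P_2)\Pi_0$. Therefore
\[
[P_1,P_2]=[P_1-P_2,P_2]\equiv[P_1-P_2,\varphi(A_2)]=[P_1,\varphi(A_2)]\equiv0 .
\]
Let $Q_1=\tilde P_1$, $Y=Q_1\tilde P_2Q_1+(1-Q_1)\tilde P_2(1-Q_1)$ and $Q_2=\one(Y>\frac12)$. Then $Y\equiv\tilde P_2$, so $Y^2\equiv Y$ and $Q_2\equiv Y$. The projections $Q_j$ commute and satisfy the stated inequalities, and $[Q_j,\xi]\equiv\Pi_0[P_j,\xi]\Pi_0\equiv0$. The rank of $Q_j\Pi_0$ is given by Lemma~\ref{lem:proj}, since $\operatorname{Tr}(Q_j-\tilde P_j)=O(\cR)$.

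Put $Q'=Q_1(1-Q_2)$, $Q''=Q_2(1-Q_1)$ and $\chi=\varphi(q)$. We have $Q'\le\Pi_0$ and $P_1Q'\equiv(1-P_2)Q'\equiv Q'$. It follows that
\[
Q'qQ'=Q'(A_2-A_1)Q'\succeq2\sigma^{-1}Q' .
\]
As $[Q',\chi]\equiv0$, this gives $Q'\chi^2(2\sigma^{-1}-q)Q'\preceq0$. But $\chi^2(2\sigma^{-1}-q)\ge\sigma^{-1}\chi^2-O(\sigma^{-\infty})$ pointwise. Hence $\chi Q'\equiv0$. In the same way $(1-\chi)Q''\equiv0$, and so
\[
Q'\equiv(1-\chi)(Q'-Q'')\equiv(1-\chi)(\tilde P_1-\tilde P_2).
\]
We take traces and use \eqref{eq:diag}. Since $(1-\chi)q=q_+ +O(\sigma^{-1})$, we get $\rank Q'=\frac1{2\pi}\int q_++O(\cR)$. This concludes the proof, because $Q=Q_2+Q'$.
\end{proof}

The range of $Q_j-\tilde P_j$ lies in that of $\Pi_0$. Thus Lemma~\ref{lem:micro} also holds with $Q_j$ in place of $P_j$.

\subsection{The upper bound in \eqref{eq:goal}}
Consider $g=g_-+g_+\in H^{1/2}$, where $g_-\in\Ran\one(\xi<-\sigma^{-1})$, $g_+\in\Ran\one(\xi>0)$, and $f=2\xi g_+$ satisfies $Qf=0$. By Lemma~\ref{lem:micro}, after imposing $O(\cR)$ further linear conditions on $f$, we have
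\[
|\ip f{Tu}|\le O(\sigma^{-\infty})\|g\|_{1/2}\|u\|_*
\]
for all the zero modes $u$ of both sides. These functions $g$ form a subspace of codimension at most $\mathcal M+O(\cR)$.

By \eqref{eq:Kup}, the infimum in \eqref{eq:split} can be restricted to $\|u\|_*\le C\|g\|_{1/2}$. We also have $\ip{G^{-1}e}e\ge2\Re\ip fe-\ip{Gf}f$, where $G$ is the operator of Proposition~\ref{prop:split} for either side. The frequencies of $f$ exceed the large number $p_\flat$, so $\ip{Gf}f\le\frac54\ip{(2\xi)^{-1}f}f=\frac52\ip{\xi g_+}{g_+}$. Consequently
\[
K_j(g)\ge\tfrac32\ip{\xi g_+}{g_+}-O(\sigma^{-\infty})\|g\|^2_{1/2},
\]
and $\Lambda(g)\ge\ip{|\xi|g}g-O(\sigma^{-\infty})\|g\|_{1/2}^2\ge0$. This proves $n_-(\Lambda)\le\mathcal M+O(\cR)$.

\subsection{The lower bound in \eqref{eq:goal}}
We apply Proposition~\ref{prop:count}(ii) on the side $j$, with $\sigma_*=0$ and with the parameter $(\sigma_j^2-\ln^2\sigma)^{1/2}$. We can take $M\le C\sigma$, by using the second choice in \eqref{eq:M} for thin layers and the first one otherwise. In view of Lemma~\ref{lem:p}(iii), we get a subspace of $\cZ_+$ of dimension at least $\rank(Q_j\Pi_0)-O(\cR)$ on which
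\begin{equation}\label{eq:small}
K_j(Tu)\le Cz_j\|u\|^2\le O(\sigma^{-\infty})\|\Pi_0Tu\|^2 .
\end{equation}
By Lemma~\ref{lem:micro}, after discarding $O(\cR)$ dimensions we also have $\|(1-Q_j)Tu\|_{1/2}=O(\sigma^{-\infty})\|Tu\|_{1/2}$. In particular $\|Tu\|_{1/2}\le C\sigma^{3/2}\|Q_jTu\|$. With \eqref{eq:Kup}, it follows that $K_j(g)=O(\sigma^{-\infty})\|g\|^2$ for $g=Q_jTu$. These functions fill a subspace of codimension $O(\cR)$ in $\Ran(Q_j\Pi_0)$.

We now compress all forms and operators to $\Ran\Pi_0$, where they have norm $O(\sigma^3)$. We have just shown that $Q_jK_jQ_j\preceq0$, hence $K_j^{1/2}Q_j\equiv0$. By \eqref{eq:Kup}, with $\alpha=\frac14\sigma^{-3}$,
\[
K_j\equiv(1-Q_j)K_j(1-Q_j)\le(1-Q_j)(2\xi-\alpha)(1-Q_j).
\]
Now $Q$ is the sum of the orthogonal projections $Q'$, $Q''$ and $Q_1Q_2$, which commute with $\xi$ modulo negligible operators. Moreover $2\xi\succeq\alpha$. Therefore
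\[
Q\Lambda Q\preceq Q''(2\xi-\alpha)Q''+Q'(2\xi-\alpha)Q'-2Q\xi Q\preceq-\alpha Q .
\]
Hence $n_-(\Lambda)\ge\rank(Q\Pi_0)-O(\cR)$, and \eqref{eq:goal} is proved.

\subsection{End of the proof of Theorem~\ref{thm:two}}\label{sec:end}
Suppose that $\sigma$ is large and $\sigma_1<c_0\sigma$. Raising $\sigma_1$ to $c_0\sigma$ decreases $\Lambda$ and leaves $\mathcal M=\frac1{2\pi}\int p_2$ unchanged. So \eqref{eq:goal} gives $n_-(\Lambda)\le\mathcal M+O(\cR)$.

For the lower bound, we use \eqref{eq:small} on the exterior side, this time with $\sigma_*=\sigma_0$. It holds on a subspace of dimension at least $\mathcal M-O(\cR+\hbar^{-1})$. For the traces $g\ne0$ of its elements, \eqref{eq:Kup} gives
\[
\Lambda(g)\le K_2(g)-\ip{(4\xi)^{-1}g}g<0 .
\]

Finally, if $\sigma$ is bounded, then $\mathcal M=O(\hbar^{-1})$. We also have $n_-(\Lambda)=O(\hbar^{-1})$, by monotonicity and by \eqref{eq:goal} at a fixed large value of $\sigma_1=\sigma_2$.

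Since $\cR\le\ell^\eta+\hbar^{-1}$ for $\sigma\ge1$, the first assertion of the theorem follows from \eqref{eq:N}. If $a=-1$, then $\sigma_1=\sigma$ and $\cR=\ell^\eta(1+(h\ell)^{-1/2})$. The second assertion is then \eqref{eq:goal} when $\sigma$ is large, and it follows from $\cR\ge c/\hbar$ when $\sigma$ is bounded.\qed

\end{document}
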